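\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\e}{\varepsilon}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\SK}{\mathrm{SK}}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\pd}{\partial}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\abso}[1]{\lvert#1\rvert}
\DeclareMathOperator{\supp}{supp}
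\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\re}{Re}

\title{From special to full Colombeau algebras:\\ a transfer principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine when a family of special Colombeau generalized functions, given as the solutions of a problem depending on a test object, comes from an element of the full diffeomorphism-invariant algebra. The only obstruction is algebraic: the $k$-th differences along lines of test objects must be divisible by the $k$-th power of the step. Smooth dependence on the smoothing kernel is then automatic. This yields a transfer principle. A nonlinear differential equation which is well posed in the special algebra for every regularization of its data has exactly one solution in the full algebra. On $\bR^n$ this includes the classical algebra of Grosser, Farkas, Kunzinger and Steinbauer. Without uniqueness the principle fails, even for the Cauchy--Riemann equation.
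\end{abstract}

\textbf{Keywords: Colombeau algebra, full, special, diffeomorphism invariance, transfer principle, nonlinear differential equation}

\textbf{MSC2020 classification: 46F30, 46T30, 35D99}

\section{Introduction}

Colombeau's algebras \cite{ColNew,ColElem} contain the distributions and preserve the product of smooth functions. By Schwartz' theorem \cite{Schwartz} one cannot ask the same for continuous functions. The algebras come in two kinds. In the \emph{special} algebra $\cG^s$ a generalized function is represented by a net of smooth functions. Differential equations are comparatively easy to solve there, but the embedding of distributions depends on a chosen regularization. The \emph{full} diffeomorphism-invariant algebras have a canonical embedding. In return, their representatives are smooth functions on an infinite-dimensional space, all of whose differentials have to be estimated.

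Grosser and Nigsch \cite{GN} brought both kinds into a common framework. The difficulty they start from is that a theorem proved in one Colombeau algebra often has to be proved anew in the next. In their framework every test object $\theta$ gives a homomorphism $\pi_\theta$ from the full algebra to $\cG^s$, so solutions pass from full to special. In this article we establish the opposite passage.
\begin{itemize}
\item \emph{Descent} (Theorem~\ref{descent}). Let $r(\theta)\in\cG^s$ be the unique solution of a problem depending on $\theta$ in an arbitrary, not necessarily continuous way. Then $r(\theta)=\pi_\theta R$ for an element $R$ of the full algebra if and only if the $k$-th differences of $r$ with small step $h$ are divisible by $h^k$ in $\cG^s$, for all $k$.
\item \emph{Transfer} (Theorem~\ref{transfer}). A differential equation with uniqueness in $\cG^s$ is solvable in the full algebra if and only if it is solvable in $\cG^s$ with one additional real parameter. No parameter is needed if the linear equations for differences of solutions are well posed in $\cG^s$. In particular, well-posed linear problems always transfer.
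\item \emph{The classical algebra} (Theorem~\ref{classical}). On $\bR^n$ it suffices to consider regularization by convolution. One then obtains a unique solution in the diffeomorphism-invariant algebra of \cite{found}.
\item \emph{Limits} (Section~\ref{sec_ex}). Unique solvability in $\cG^s$ alone is not enough, and neither is solvability with parameters alone.
\end{itemize}
The hypotheses of the transfer theorems are statements about the special algebra. They do not require the regularized equations to have exact solutions.

Sections \ref{sec_fourier}--\ref{sec_smooth} contain the proof of the descent theorem, and Sections \ref{sec_transfer}--\ref{sec_ex} its applications.

\section{History}

The differential equations solved in \cite{MO} are treated by estimates on nets of smooth functions. Jel\'inek \cite{Jel99} showed that diffeomorphism invariance calls for smooth dependence of representatives on the mollifier, and the resulting algebra was constructed in \cite{found}. A second invariant algebra $\cG^2$ was introduced there as well (see also \cite{Grosser}), and the two were later shown to coincide \cite{Jel04}. Section 11 of \cite{found} solves particular differential equations in this setting directly, by taking exact solutions of the regularized equations and studying their dependence on the mollifier. Nigsch \cite{Nigsch} replaced mollifiers by smoothing operators. His algebra $\cG^f$ is the basis of \cite{GN} and of the geometric theory in \cite{NV}.

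Earlier comparisons of Colombeau algebras use common formulations \cite{GioNig}, morphisms induced by a change of index set or gauge \cite{LG}, or canonical homomorphisms \cite{Grosser,NigschAs,GN}. These carry a solution along a given map. We are not aware of an earlier general result which assembles an element of a smooth full algebra from its special images.

Several ideas below are borrowed. Testing smoothness by differences along curves goes back to Boman \cite{Boman} and underlies convenient calculus \cite{KM}. Splicing test objects to obtain uniform estimates is used in \cite[Lemma 13]{GN}. Mollification and telescoping series are the classical tools of Whitney's extension theorem.

\section{The descent theorem}\label{sec_descent}

Let $\Omega\subseteq\bR^n$ be open and $I=(0,1]$. Nets are indexed by $\e\in I$, and \emph{eventually} means for all sufficiently small $\e$. A net $u$ in a locally convex space is \emph{moderate} if for every continuous seminorm $p$ there is $N$ with $p(u_\e)=O(\e^{-N})$. It is \emph{negligible} if $p(u_\e)=O(\e^m)$ for all $p$ and $m$. The special algebra $\cG^s(\Omega)$ is the quotient of the moderate by the negligible nets in $C^\infty(\Omega)$. A moderate net in $C^\infty(\Omega)$ is negligible as soon as its suprema over compact sets are \cite[Theorem 1.2.3]{GKOS}.

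Smoothness on locally convex spaces is meant in the real sense of \cite{KM}. Generalized functions may have finitely many real or complex components; this is suppressed in the notation.

Let $\SK=C^\infty(\Omega,\cD(\Omega))$ be the space of smoothing kernels. We write $\theta(x,y)$ for $\theta(x)(y)$ and put $(\Phi_\theta T)(x)=\langle T,\theta(x)\rangle$. As in \cite[Definition 11]{GN}, a net $\theta$ in $\SK$ is a \emph{test object} if
\begin{enumerate}[label=(\roman*)]
\item $\Phi_{\theta_\e}\to\id$ in $\cL(\cD'(\Omega),\cD'(\Omega))$,
\item $\theta$ is moderate,
\item $\Phi_{\theta_\e}-\id$ is negligible in $\cL(C^\infty(\Omega),C^\infty(\Omega))$,
\item for every compact $K$ and $\rho>0$, eventually $\theta_\e(x,y)=0$ for all $x\in K$ and $\abso{x-y}\ge\rho$.
\end{enumerate}
Here $\cL$ carries the topology of bounded convergence. Replacing $\id$ by $0$ gives conditions (i$'$) and (iii$'$), which together with (ii) and (iv) define \emph{$0$-test objects}. The test objects form an affine space $S$ over the space $S^0$ of $0$-test objects.

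Theorems in $\cG^s$ often need a bound on the regularization, for instance in $L^1$. To allow for this, fix a smooth function $\Gamma\colon\SK\to\bR$ such that $\ud^k\Gamma(\theta)(w_1,\dots,w_k)$ is moderate for all $k\ge0$, $\theta\in S$ and $w_i\in S^0$. Put
\[ S_\Gamma=\{\theta\in S:\Gamma(\theta_\e)=O(1)\} \]
and assume $S_\Gamma\neq\emptyset$. The case $\Gamma=0$ is that of \cite{GN}, and then we omit the subscript.

A statement holds \emph{for small $h$} if there is $M$ such that it holds for all real nets $h$ with $\abso{h_\e}\le\e^M$. By the mean value theorem, if $\theta\in S_\Gamma$ and $w\in S^0$ then $\theta+hw\in S_\Gamma$ for small $h$. Here and below, a supremum over a compact set of parameters is estimated by choosing a worst parameter for each $\e$.

\begin{definition}
A net $R$ of smooth maps $R_\e\colon\SK\to C^\infty(\Omega)$ is \emph{moderate} (\emph{negligible}) if the net
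\[ \ud^kR_\e(\theta_\e)(w_{1,\e},\dots,w_{k,\e}) \]
is moderate (negligible) for all $k\ge0$, $\theta\in S_\Gamma$ and $w_i\in S^0$. The quotient algebra is $\cG^\ell_\Gamma(\Omega)$. The classes with a representative independent of $\e$ form the subalgebra $\cG^f_\Gamma(\Omega)$.
\end{definition}

For $\Gamma=0$ these are the algebras of locality type $\ell=(\boldsymbol\varphi_\e,x,\e)$ and $f=(\boldsymbol\varphi_\e,x)$ in \cite{GN}. Distributions are embedded by $(\iota T)(\theta)=\Phi_\theta T$, and $\pi_\theta R\in\cG^s(\Omega)$ is the class of $(R_\e(\theta_\e))_\e$. We have
\begin{equation}\label{inj}
R=0\text{ in }\cG^\ell_\Gamma(\Omega)\iff\pi_\theta R=0\text{ for all }\theta\in S_\Gamma .
\end{equation}
For $\Gamma=0$ this is \cite[Theorem 14]{GN}. Its proof is a Taylor expansion along $\theta+hw$ with $h$ small, and applies to every $\Gamma$. So $\cG^\ell_\Gamma(\Omega)$ is embedded in a product of special algebras, and our task is to identify the image.

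\begin{definition}
A \emph{problem} is a decreasing sequence $\cC=(\cC_m)_{m\in\bN}$ of arbitrary subsets of $I\times\SK\times C^\infty(\Omega)$. A \emph{$\theta$-solution} is a moderate net $u$ such that for every $m$ eventually $(\e,\theta_\e,u_\e)\in\cC_m$. The problem is \emph{determined} on $S_\Gamma$ if for every $\theta\in S_\Gamma$ there is a $\theta$-solution, unique up to a negligible net. Its class is denoted by $r(\theta)\in\cG^s(\Omega)$.
\end{definition}

For example, every $\cC_m$ may be the graph of a function $f(\e,\theta)$ which is moderate along test objects but otherwise arbitrary. In particular every element of $\cG^\ell_\Gamma(\Omega)$ comes from a determined problem.

For a determined problem,
\begin{equation}\label{loc}
\theta=\theta'\text{ on }Y\subseteq I\quad\Longrightarrow\quad 1_Y\,r(\theta)=1_Y\,r(\theta').
\end{equation}
Indeed, a $\theta$-solution on $Y$ and a $\theta'$-solution off $Y$ together form a $\theta'$-solution. We write
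\[ \Delta^k_vr(\theta)=\sum_{c=0}^k(-1)^{k-c}\binom kc\,r(\theta+cv). \]

\begin{theorem}\label{descent}
Let $\cC$ be determined on $S_\Gamma$. There is $R\in\cG^\ell_\Gamma(\Omega)$ with $\pi_\theta R=r(\theta)$ for all $\theta\in S_\Gamma$ if and only if, for all $\theta\in S_\Gamma$, $w\in S^0$ and $k\in\bN$,
\begin{equation}\tag{D}\label{D}
\Delta^k_{hw}r(\theta)\in h^k\,\cG^s(\Omega)\qquad\text{for small }h .
\end{equation}
The element $R$ is unique.
\end{theorem}

Uniqueness is \eqref{inj}. Necessity follows from
\begin{equation}\label{diff}
\Delta^k_vR(\theta)=\int_{[0,1]^k}\ud^kR\bigl(\theta+(\sigma_1+\dots+\sigma_k)v\bigr)(v,\dots,v)\,\ud\sigma .
\end{equation}
The next three sections prove sufficiency.

\section{Test objects in Fourier coordinates}\label{sec_fourier}

We first show that a $0$-test object is, up to small errors, a kernel whose frequencies in both variables lie between two powers of $1/\e$.

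Choose a locally finite family of open cubes $\Omega_i$ ($i\in\bN$) with sides $d_i$ and closures in $\Omega$. Choose a partition of unity by nonzero functions $0\le\chi_i\in\cD(\Omega_i)$, and real $\tilde\chi_i\in\cD(\Omega_i)$ equal to $1$ near $\supp\chi_i$. Put $e_{i,\xi}(x)=\exp(2\pi\sqrt{-1}\,\xi\cdot x/d_i)$.

For $\lambda=(i,\xi,\eta)\in\bN\times\bZ^n\times\bZ^n$ we call $i$ the \emph{block} of $\lambda$ and set $\langle\lambda\rangle=1+\abso\xi+\abso\eta$. Let $X$ be the space of complex families $c=(c_\lambda)$ for which all
\[ \norm c_m^2=\sum_{\lambda:\ i\le m}\langle\lambda\rangle^{2m}\abso{c_\lambda}^2\qquad(m\in\bN) \]
are finite. Continuous linear maps $A\colon\SK\to X$ and $B\colon X\to\SK$ are given by
\begin{align*}
(A\psi)_\lambda&=d_i^{-2n}\iint\chi_i(x)\tilde\chi_i(y)\psi(x,y)\,e_{i,-\xi}(x)e_{i,-\eta}(y)\,\ud x\,\ud y,\\
(Bc)(x,y)&=\sum_\lambda c_\lambda\,\tilde\chi_i(x)\tilde\chi_i(y)\,e_{i,\xi}(x)e_{i,\eta}(y).
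\end{align*}
Then $BA$ is multiplication by $\sum_i\chi_i(x)\tilde\chi_i(y)^2$, which equals $1$ near the diagonal. We abbreviate $\norm\psi_m=\norm{A\psi}_m$.

Fix a real $\omega\in\cD(\bR^n)$ with $\omega(z)=1$ for $\abso z\le1/2$ and $\omega(z)=0$ for $\abso z\ge1$. For $l\ge0$ let $Q_l$ be multiplication by $\omega(l(x-y))$, and put $B_l=Q_lB$. The seminorm estimates for $Q_l$ grow polynomially in $l$.

For $t\in\bN$ let $P_t=P_{t,\e}$ be the projection of $X$ onto the coordinates with
\[ \e^{-1/t}<\abso\xi\le\e^{-t}\qquad\text{and}\qquad\e^{-1/t}<\abso\eta\le\e^{-t}. \]
A pair $(\e,c)$ \emph{satisfies $[m,t]$} if
\[ \norm c_m\le\e^{-t}\qquad\text{and}\qquad\norm{c-P_{t,\e}c}_m\le\e^m . \]
This becomes weaker as $t$ increases. For a kernel $\psi$ it refers to $c=A\psi$. A net in $X$ is \emph{admissible} if for every $m$ there is $t$ such that it eventually satisfies $[m,t]$. The admissible nets form a module over the moderate scalar nets, and they include the negligible nets.

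\begin{lemma}\label{fourier}
Let $l$ be a net with $0\le l_\e\le\abso{\log\e}$ eventually.
\begin{enumerate}[label=(\alph*)]
\item A net $\psi$ in $\SK$ belongs to $S^0$ if and only if it satisfies {\rm(iv)} and $A\psi$ is admissible. In this case $Q_l\psi\in S^0$.
\item If $c$ is admissible and $l_\e\to\infty$, then $B_lc\in S^0$.
\end{enumerate}
In particular, $S^0$ is a module over the moderate scalar nets.
\end{lemma}

\begin{proof}
Let $c$ be admissible and $\psi=B_lc$. Over a compact set of points $x$ only finitely many blocks contribute, and derivatives of $\omega(l(x-y))$ cost powers of $\abso{\log\e}$. Hence (ii) holds. Moreover, the contribution of $c-P_tc$ to a given seminorm of $\psi$ is $O(\e^m)$ if $t$ is large enough.

In the contribution of $P_tc$ to $\pd_x^\alpha\int\psi(x,y)f(y)\,\ud y$, all frequencies satisfy $\abso\eta>\e^{-1/t}$. Each integration by parts in $y$ gains a factor $\e^{1/t}\abso{\log\e}$. So this contribution is negligible, uniformly for $f$ in bounded subsets of $C^\infty(\Omega)$, and (iii$'$) follows. Exchanging $x$ and $y$, we see that $\int\psi(x,y)f(x)\,\ud x$ is negligible in $\cD(\Omega)$, uniformly for $f$ in bounded subsets of $\cD(\Omega)$. This gives (i$'$), and (b) follows.

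If $\psi$ satisfies (iv), then eventually $Q_l\psi=B_lA\psi$ over each compact set of points $x$. So if $A\psi$ is admissible then $Q_l\psi\in S^0$. The case $l=0$ is the sufficiency in (a).

Conversely let $\psi\in S^0$. Then $c=A\psi$ is moderate. Fix $i$ and $m'$. We claim that for some $t$, eventually
\begin{equation}\label{low}
\abso{c_\lambda}\le\e^{m'}\quad\text{for all $\lambda$ in block $i$ with }\min(\abso\xi,\abso\eta)\le\e^{-1/t}.
\end{equation}
Suppose first that no $t$ works for the $\lambda$ with $\abso\eta\le\e^{-1/t}$. Then there are $\e_t\searrow0$ and $\lambda_t$ with $\abso{\eta_t}\le\e_t^{-1/t}$ and $\abso{c_{\lambda_t}}>\e_t^{m'}$ at $\e=\e_t$. The functions $\e_t\tilde\chi_ie_{i,-\eta_t}$ form a bounded subset of $C^\infty(\Omega)$. By (iii$'$) the sequence $\e_tc_{\lambda_t}$ is negligible, a contradiction. So some $t_0$ works for $\eta$.

Suppose next that no $t$ works for $\xi$. We obtain $\e_t\searrow0$ and $\lambda_t$ with $\abso{\xi_t}\le\e_t^{-1/t}$ and $\abso{c_{\lambda_t}}>\e_t^{m'}$, hence with $\abso{\eta_t}>\e_t^{-1/t_0}$ for large $t$. The functions $\e_t^{-m'-1}\tilde\chi_ie_{i,-\eta_t}$ are then bounded in $\cD'(\Omega)$, and the functions $\e_t\chi_ie_{i,-\xi_t}$ are bounded in $\cD(\Omega)$. Now (i$'$) gives $\e_t^{-m'}c_{\lambda_t}\to0$, again a contradiction. This proves \eqref{low}.

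If $\max(\abso\xi,\abso\eta)>\e^{-t}$ then $\abso{c_\lambda}\le\e^t\norm c_i$. Thus for large $t$ all coordinates of $c-P_tc$ in the blocks $i\le m$ are eventually bounded by $\e^{m'}$, and
\[ \norm{c-P_tc}_m^2\le C\e^{m'}\norm c_{2m+n+1}. \]
Taking $m'$ large shows that $c$ is admissible.
\end{proof}

\begin{lemma}\label{splice}
Let $\psi^\nu\in S^0$ ($\nu\in\bN$). Suppose that for every $m$ there is $t$ such that all but finitely many of the nets $\psi^\nu$ eventually satisfy $[m,t]$. Then there are $\delta_\nu>0$ such that, for any pairwise disjoint sets $Y_\nu\subseteq(0,\delta_\nu)$, the net $\sum_\nu1_{Y_\nu}\psi^\nu$ belongs to $S^0$.
\end{lemma}

\begin{proof}
For each $m$ choose $t_m$ such that every $\psi^\nu$ eventually satisfies $[m,t_m]$. Let $(K_\nu)$ be an exhaustion of $\Omega$ by compact sets. Choose $\delta_\nu$ such that for $\e<\delta_\nu$ the kernel $\psi^\nu_\e$ satisfies $[m,t_m]$ for all $m\le\nu$, and vanishes for $x\in K_\nu$, $\abso{x-y}\ge1/\nu$. Each condition in Lemma~\ref{fourier}(a) then holds on all of $Y_\nu$ for large $\nu$, and eventually on each of the finitely many other $Y_\nu$.
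\end{proof}

When using this lemma we note that countably many sets accumulating at $0$ have pairwise disjoint subsets accumulating at $0$.

\section{Uniform estimates}\label{sec_uniform}

In this section $\Gamma=0$ and $\cC$ is determined on $S$. We fix $\Theta\in S$ and write $r(\psi)$ for $r(\Theta+\psi)$, where $\psi\in S^0$. For a tuple $t=(t_1,\dots,t_N)$ in $\bN$, let $U_t$ be the set of pairs $(\e,\psi)$ satisfying $[m,t_m]$ for all $m\le N$. A net \emph{lies in} $U_t$ if it does so eventually. The point of the following notion is that there are only countably many tuples.

\begin{definition}
Let $k\ge0$ and let $p$ be a continuous seminorm on $C^\infty(\Omega)$. A tuple $t$ of length $N$ \emph{controls} $(k,p)$ if
\[ p\bigl(\Delta^k_{\e^Mw}r(\psi)\bigr)=O(\e^{kM-N}) \]
for all integers $M\ge N$, all $\psi\in S^0$ lying in $U_t$, and all $w\in S^0$ with $\norm{w_\e}_N\le1$ eventually.
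\end{definition}

\begin{lemma}\label{control}
Assume \eqref{D}, or let $k=0$. Every sequence $(t_m)_{m\in\bN}$ in $\bN$ has an initial segment which controls $(k,p)$.
\end{lemma}

\begin{proof}
Otherwise, for every $\nu$ there are $M_\nu\ge\nu$, a net $\psi^\nu$ lying in $U_{(t_1,\dots,t_\nu)}$, a net $w^\nu$ with $\norm{w^\nu}_\nu\le1$ eventually, and a set $Y_\nu$ accumulating at $0$, such that for some representative
\begin{equation}\label{bad}
p\bigl(\Delta^k_{\e^{M_\nu}w^\nu}r(\psi^\nu)\bigr)\ge\e^{kM_\nu-\nu}\qquad\text{on }Y_\nu .
\end{equation}
Put $b_\nu=\lfloor\nu/(2k+2)\rfloor$. The net $\e^{b_\nu}w^\nu$ eventually satisfies $[m,1]$ for $m\le b_\nu$. By Lemma~\ref{splice} we may shrink the $Y_\nu$ so that they are disjoint and
\[ \psi=\sum_\nu1_{Y_\nu}\psi^\nu,\qquad w=\sum_\nu1_{Y_\nu}\e^{b_\nu}w^\nu \]
belong to $S^0$. Put $h=\sum_{\nu\ge\nu_0}1_{Y_\nu}\e^{M_\nu-b_\nu}$. Since $M_\nu-b_\nu\ge\nu/2$, condition \eqref{D} applies when $\nu_0$ is large. It gives $\Delta^k_{hw}r(\psi)=h^kg$, where $p(g)=O(\e^{-N})$ for some $N$. For $k=0$ this holds trivially. By \eqref{loc}, the left side of \eqref{bad} is $O(\e^{kM_\nu-kb_\nu-N})$ along $Y_\nu$ for $\nu\ge\nu_0$. As $kb_\nu\le\nu/2$, this contradicts \eqref{bad} when $\nu>2N$.
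\end{proof}

\begin{corollary}\label{stable}
Assume \eqref{D} and let $\psi,w\in S^0$. Suppose that $t$ has length $N$ and controls $(1,p)$, that $\psi$ lies in $U_t$, and that $\norm w_N$ is negligible. Then $p(r(\psi+w)-r(\psi))$ is negligible. In particular, $r(\psi+w)=r(\psi)$ whenever $Aw$ is negligible.
\end{corollary}

\begin{proof}
Apply the definition to $\e^{-M}w$ for all $M\ge N$. For the last claim use Lemmas \ref{fourier}(a) and \ref{control}.
\end{proof}

So far $r$ is only a family of equivalence classes. The next lemma provides a single function representing all of them.

\begin{lemma}\label{select}
There is a function $f\colon I\times\SK\to C^\infty(\Omega)$ such that $(f(\e,\psi_\e))_\e$ represents $r(\psi)$ for every $\psi\in S^0$. This does not require \eqref{D}.
\end{lemma}

\begin{proof}
Fix a countable fundamental system of seminorms on $C^\infty(\Omega)$. Enumerate the pairs $(t^\nu,p^\nu)$ in which $p^\nu$ belongs to this system and $t^\nu$ controls $(0,p^\nu)$, and let $N_\nu$ be the length of $t^\nu$. Call $u$ \emph{$m$-good} for $(\e,\psi)$ if $(\e,\Theta_\e+\psi,u)\in\cC_m$ and
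\[ p^\nu(u)\le\e^{-N_\nu-1}\quad\text{for all $\nu\le m$ with }(\e,\psi)\in U_{t^\nu}. \]
Let $f(\e,\psi)$ be an $m$-good function with $m\le1/\e$ as large as possible, and $0$ if there is none.

Let $\psi\in S^0$ and let $u$ be a $(\Theta+\psi)$-solution. Put $Y=\{\e:(\e,\psi_\e)\in U_{t^\nu}\}$. Then $1_Y\psi$ lies in $U_{t^\nu}$, so $p^\nu(u_\e)=O(\e^{-N_\nu})$ on $Y$ by \eqref{loc}. Hence for every $m$ the function $u_\e$ is eventually $m$-good, and therefore so is $f(\e,\psi_\e)$. By Lemmas \ref{fourier}(a) and \ref{control}, each seminorm of the system occurs as a $p^\nu$ for which $\psi$ lies in $U_{t^\nu}$. So $(f(\e,\psi_\e))_\e$ is moderate, and it is a $(\Theta+\psi)$-solution.
\end{proof}

\section{Smooth representatives}\label{sec_smooth}

We now smooth the function $f$. It is under control only along $0$-test objects, so it must not be averaged over arbitrary perturbations. At level $j$ we therefore average over the finite-dimensional range of $P_j$, after cutting the kernels off at a distance $1/l_j$ from the diagonal.

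There is a second difficulty. Supports of test objects may shrink arbitrarily slowly, so no single choice $j=j(\e)$ serves all of them. We overcome this by a telescoping sum in which the cut-off is placed outside each difference.

For $\gamma\in\cD(\Omega)$ we write $(\gamma\psi)(x,y)=\gamma(x)\psi(x,y)$. This operation preserves $S^0$.

\begin{proposition}\label{main}
Let $\cC$ be determined on $S$ and satisfy \eqref{D}, and let $\chi,\gamma\in\cD(\Omega)$ be real. There are smooth maps $R_\e\colon\SK\to C^\infty(\Omega)$ such that for all $k\ge0$ and $\psi,w_1,\dots,w_k\in S^0$, the net $\ud^kR(\psi)(w_1,\dots,w_k)$ is moderate and $R(\psi)$ represents $\chi\,r(\gamma\psi)$.
\end{proposition}

\begin{proof}
Let $f$ be as in Lemma~\ref{select}. Write $\abso u_s$ for the norm of $C^s(\bR^n)$ and put $p_s(u)=\abso{\chi u}_s$. Choose $i_0$ such that $\gamma\chi_i=0$ for $i>i_0$. Let $V_j=V_{j,\e}$ be the part of the range of $P_{j,\e}$ lying in the blocks $i\le i_0$. Real and imaginary parts of the coordinates identify $V_j$ with $\bR^D$, where $D\le C\e^{-2nj}$. Let $\abso v$ be the $\ell^1$-norm on $\bR^D$. Then
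\[ \norm v_m\le(3\e^{-j})^m\abso v,\qquad\abso v\le C\norm v_{m_0}, \]
with $C$ and $m_0$ independent of $j$ and $\e$. Let $[v]$ arise from $v$ by rounding each coordinate down to a multiple of $e^{-1/\e}$. The error $v-[v]$ is negligible, uniformly for $j\le\abso{\log\e}$.

A statement about $(\e,l)$ holds \emph{for large $l$} if for some $l_0$ it holds whenever $l_0\le l\le\abso{\log\e}$. If it fails, there are counterexamples $(\e_\nu,l_\nu)$ with $\e_\nu\searrow0$ strictly and $l_\nu\to\infty$. We regard a sequence indexed by such $\e_\nu$ as a net which is $0$ at all other $\e$. For fixed $j$ and moderate $v_\nu\in V_j$, the net $B_{l_\nu}v_\nu$ belongs to $S^0$ by Lemma~\ref{fourier}(b).

\smallskip
\emph{Step 1: smoothing at level $j$.} For $v\in V_j$ put
\[ g_{j,l}(v)=\chi\,f(\e,B_l[v])\quad\text{if }\abso v\le3\e^{-j}, \]
and $g_{j,l}(v)=0$ otherwise. For fixed $\e$ this is a Borel function with finitely many values. There is $q_j\in\bN$ such that $\abso{g_{j,l}(v)}_0\le\e^{-q_j}$ for all $v$ whenever $q_j\le l\le\abso{\log\e}$. Otherwise we would obtain a $0$-test object along which $f$ is not moderate.

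Choose $H_j\in\bN$ such that $\norm{\e^{H_j}z}_j\le\e^j$ and $\abso{\e^{H_j}z}\le1$ for all $z\in[-1,1]^D$ and $\e\le1/e$. Let $\varrho\in\cD((-1,1))$ and $\rho\in\cD(\bR^n)$ be probability densities. Put $\varrho_D(z)=\prod_i\varrho(z_i)$ and $\rho_\delta=\delta^{-n}\rho(\cdot/\delta)$. For $c\in X$ supported in the blocks $i\le i_0$, define
\[ G_{j,l}(c)=\rho_{\e^j}*\int g_{j,l}(P_jc+\e^{H_j}z)\,\varrho_D(z)\,\ud z\in C^\infty(\bR^n). \]
This is a smooth function of $P_jc$. The $L^1$-norms of the derivatives of order $k$ of $\varrho_D$ are bounded independently of $D$. Hence, for $q_j\le l\le\abso{\log\e}$,
\begin{equation}\label{crude}
\abso{\ud^kG_{j,l}(c)(c_1,\dots,c_k)}_s\le C_{k,s}\,\e^{-q_j-js-kH_j}\prod_{i=1}^k\abso{P_jc_i},
\end{equation}
with $C_{k,s}$ independent of $j$. Put $M_j=q_j+j^2+(j+1)H_j$. For $k,s\le j$ and $v'\in V_j$ with $\abso{v'}\le1$, formulas \eqref{diff} and \eqref{crude} give
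\begin{equation}\label{taylor}
\bigl|\ud^kG_{j,l}(c)(v',\dots,v')-\e^{-kM_j}\Delta^k_{\e^{M_j}v'}G_{j,l}(c)\bigr|_s\le kC_{k+1,s}.
\end{equation}

\emph{Step 2: choice of the cut-offs.} Let $k,s\le j$. Let $t$ control $(k,p_s)$, and suppose that its length $N$ and all its entries are at most $j$. We claim that for large $l$
\begin{equation}\label{fine}
\bigl|\Delta^k_{\e^{M_j}v'}g_{j,l}(v)\bigr|_s\le\e^{kM_j-N-1}
\end{equation}
for all $v,v'\in V_j$ with
\[ \abso v\le2\e^{-j},\qquad(\e,B_lv)\in U_t,\qquad\abso{v'}\le1,\qquad\norm{B_lv'}_N\le1 . \]
Indeed, a sequence of counterexamples gives $\psi=B_lv$ and $w=B_lv'$ in $S^0$, with $\psi$ lying in $U_t$ and $\norm w_N\le1$. All points occurring in the difference have norm at most $3\e^{-j}$. By Corollary~\ref{stable}, rounding changes the values of $f$ only negligibly. So the left side of \eqref{fine} is $O(\e^{kM_j-N})$ along the sequence, a contradiction.

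For each $j$ there are finitely many such triples $(t,k,s)$. Choose strictly increasing integers $l_j\ge q_j$ such that \eqref{fine} holds for all of them when $l=l_j\le\abso{\log\e}$. Put $G_j=G_{j,l_j}$ and $G_0=0$.

\smallskip
\emph{Step 3: definition of $R$.} Let $J(\e)$ be the number of $j$ with $2l_j\le\abso{\log\e}$. Then $J(\e)\to\infty$ and $J(\e)\le\abso{\log\e}$. For $\psi\in\SK$ put $\psi^j=Q_{2l_j}\gamma\psi$ and
\begin{equation}\label{tele}
R_\e(\psi)=\sum_{j=1}^{J(\e)}(G_j-G_{j-1})(A\psi^j)\Big|_\Omega .
\end{equation}
This is a smooth map $\SK\to C^\infty(\Omega)$.

Fix $\psi\in S^0$ from now on. A \emph{sample of level $j$} consists of $\e$, an index $j'$ with $j\le j'\le J(\e)$, and a point
\[ v=P_jA\psi_\e^{j'}+\e^{H_j}z,\qquad z\in[-1,1]^D . \]
Consider a sequence of samples with levels $j\to\infty$. Along it $\e\to0$, and we pass to a subsequence on which $\e$ is strictly decreasing. We claim:
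\begin{equation}\label{samples}
\parbox{0.85\linewidth}{the nets $\psi^{j'}$, $B_{l_j}v$ and $B_{l_j}[v]$ belong to $S^0$, their differences are negligible in every $\norm\cdot_m$, and eventually $\abso v\le2\e^{-j}$.}
\end{equation}
The first net is in $S^0$ by Lemma~\ref{fourier}(a), so $A\psi^{j'}$ is admissible. Since $j\to\infty$, both $(1-P_j)A\psi^{j'}$ and $\e^{H_j}z$ are negligible. Hence $v$ and $[v]$ differ negligibly from $A\psi^{j'}$. In particular they are admissible, $\abso v$ is moderate, and Lemma~\ref{fourier}(b) applies. Finally, $\psi^{j'}$ is supported where $x\in\supp\gamma$ and $\abso{x-y}\le1/(2l_j)$. So eventually $B_{l_j}A\psi^{j'}=\psi^{j'}$, and \eqref{samples} follows.

\smallskip
\emph{Step 4: moderateness.} Fix $k$, $s$ and $w\in S^0$. By polarization it suffices to estimate $\ud^kR(\psi)(w,\dots,w)$.

For each $m$ there is $t_m$ such that $(\e,B_{l_j}v)$ satisfies $[m,t_m]$ for all samples of level $j\ge t_m$. Otherwise we could choose for every $\nu$ a sample of level at least $\nu$ violating $[m,\nu]$, contrary to \eqref{samples} and Lemma~\ref{fourier}(a). Likewise $\abso v\le2\e^{-j}$ for all samples of high level. By Lemma~\ref{control}, some $t=(t_1,\dots,t_N)$ controls $(k,p_s)$. Choose $j_0$ larger than $k,s,N,t_1,\dots,t_N$ and so large that the bound on $\abso v$ holds from level $j_0$ on.

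The net $w$ is moderate, $P_j$ does not increase any $\norm\cdot_m$, and all cut-off parameters are at most $\abso{\log\e}$. So there is $N'$ such that eventually, for all $j\le j'\le J(\e)$, the vector $v'=\e^{N'}P_jAw^{j'}$ satisfies $\abso{v'}\le1$ and $\norm{B_{l_j}v'}_N\le1$.

For $j\ge j_0$ we may therefore apply \eqref{fine} to every sample, integrate over $z$, and convolve with $\rho_{\e^j}$. Together with \eqref{taylor} this gives
\[ \abso{\ud^kG_j(A\psi^{j'})(Aw^{j'},\dots,Aw^{j'})}_s\le\e^{-kN'}\bigl(\e^{-N-1}+kC_{k+1,s}\bigr), \]
uniformly for $j_0\le j\le j'\le J(\e)$. The finitely many terms of \eqref{tele} involving a level below $j_0$ are moderate by \eqref{crude}. As there are at most $2\abso{\log\e}$ terms, $\ud^kR(\psi)(w,\dots,w)$ is moderate.

\smallskip
\emph{Step 5: the values.} For each $m$ there is $j_1$ such that
\begin{equation}\label{value}
\abso{G_j(A\psi^{j'}_\e)-\chi f(\e,\psi_\e^{j'})}_0\le\e^m\qquad(j_1\le j\le j'\le J(\e)).
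\end{equation}
Otherwise there is a sequence of samples with $j\to\infty$ and
\[ \abso{\rho_{\e^j}*g_{j,l_j}(v)-\chi f(\e,\psi^{j'})}_0>\e^m . \]
By \eqref{samples} and Corollary~\ref{stable}, $g_{j,l_j}(v)$ differs negligibly from the moderate net $u=\chi f(\e,\psi^{j'})$. Also $\abso{\rho_{\e^j}*u-u}_0\le C\e^j\abso u_1$ is negligible. This is a contradiction.

By (iv), eventually $\psi^j=\gamma\psi$ for all $j\le j_1$. The first $j_1$ summands of \eqref{tele} then add up to $G_{j_1}(A\psi^{j_1})$, which is within $\e^m$ of $\chi f(\e,\gamma\psi)$ by \eqref{value}. Each later summand is at most $2\e^m$, by \eqref{value} for the levels $j$ and $j-1$ with $j'=j$. So
\[ \sup_\Omega\abso{R_\e(\psi_\e)-\chi f(\e,\gamma\psi_\e)}=O(\e^m\abso{\log\e}) \]
for every $m$. The difference is moderate, hence negligible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{descent}]
Let $\beta\in C^\infty(\bR)$ be $1$ on $(-\infty,1/2]$ and $0$ on $[1,\infty)$.

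\emph{The case $\Gamma=0$.} Fix a real $\chi\in\cD(\Omega)$ and let $p$ be the supremum norm on $\supp\chi$. Enumerate the tuples $t^1,t^2,\dots$ which control $(1,p)$. If $t=t^\nu$ has length $N$, choose $\gamma_\nu\in\cD(\Omega)$ equal to $1$ on $\supp\chi_i$ for $i\le N$. Let $R_\nu$ be given by Proposition~\ref{main} for $\chi$ and $\gamma_\nu$. Put
\[ \kappa_{\nu,\e}(\psi)=\prod_{m\le N}\beta\bigl(\e^{2t_m}\norm\psi_m^2\bigr)\,\beta\bigl(\e^{-2m}\norm{(1-P_{t_m})A\psi}_m^2\bigr). \]
This function is smooth, has moderate differentials along $S^0$, and vanishes outside $U_t$. We have $\norm{\psi-\gamma_\nu\psi}_N=0$. So Corollary~\ref{stable} and \eqref{loc} show that $\kappa_\nu(\psi)R_\nu(\psi)$ represents $\kappa_\nu(\psi)\,\chi\,r(\psi)$ for every $\psi\in S^0$. Define
\[ R^\chi_\e=\sum_{\nu\le1/\e}\kappa_{\nu,\e}\prod_{\mu<\nu}(1-\kappa_{\mu,\e})\;R_{\nu,\e}. \]

Given $\psi\in S^0$, choose $(t_m)$ such that $2\psi$ eventually satisfies $[m,t_m]$ for each $m$. By Lemma~\ref{control} some initial segment of this sequence is a $t^{\nu_0}$. Eventually $\kappa_{\nu_0,\e}=1$ near $\psi_\e$. Then only the terms with $\nu\le\nu_0$ survive near $\psi_\e$, and their weights add up to $1$. So $R^\chi$ has moderate differentials at $\psi$, and $R^\chi(\psi)$ represents $\chi\,r(\psi)$. The locally finite sum
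\[ R_\e(\theta)=\sum_i\tilde\chi_i\,R^{\chi_i}_\e(\theta-\Theta_\e) \]
is the required element.

\emph{General $\Gamma$.} Fix $\Theta\in S_\Gamma$. For $\theta\in S$ and $\nu\in\bN$ define $\theta^\nu\in S_\Gamma$ by $\theta^\nu_\e=\theta_\e$ if $\abso{\Gamma(\theta_\e)}\le\nu+2$, and $\theta^\nu_\e=\Theta_\e$ otherwise. Making the same substitution in the sets $\cC_m$ gives a problem determined on $S$, with solution $r(\theta^\nu)$. Put $\beta_\nu=\beta(\Gamma^2/\nu^2)$. By Lemma~\ref{select}, the family $r_\nu(\theta)=\beta_\nu(\theta)r(\theta^\nu)$ is represented by a single function. So it also comes from a problem determined on $S$.

We check \eqref{D} for $r_\nu$. For small $h$ we have $\abso{\Gamma(\theta+chw)-\Gamma(\theta)}\le1$ eventually, for $0\le c\le k$. With $Y=\{\e:\abso{\Gamma(\theta_\e)}\le\nu+1\}$, it follows from \eqref{loc} that
\[ \Delta^k_{hw}r_\nu(\theta)=1_Y\,\Delta^k_{hw}(\beta_\nu r)(\theta^\nu). \]
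By the Leibniz rule for differences, the right side is an integer combination of products $1_Y\,\Delta^i_{hw}\beta_\nu\cdot\Delta^j_{hw}r$ at $\theta^\nu$ with $i+j\ge k$. It is therefore divisible by $h^k$.

The first case now gives moderate nets $R_\nu$ representing $r_\nu$. Put $\beta_0=0$ and
\[ R_\e=\sum_{\nu\le1/\e}(\beta_\nu-\beta_{\nu-1})R_{2\nu,\e}. \]
Where $\beta_\nu\neq\beta_{\nu-1}$ we have $\beta_{2\nu}=1$ and $\theta^{2\nu}=\theta$. For $\theta\in S_\Gamma$, eventually only boundedly many terms survive near $\theta_\e$, and their weights add up to $1$. Hence $R$ is moderate and $\pi_\theta R=r(\theta)$.
\end{proof}

\section{The transfer principle}\label{sec_transfer}

A \emph{differential problem} for unknowns $u$ with data $a$ consists of finitely many equations
\[ H_\nu\bigl(x,(\pd^\alpha a(x))_\alpha,(\pd^\alpha u(x))_\alpha\bigr)=0\qquad(x\in\Sigma_\nu), \]
each involving finitely many derivatives. Here $\Sigma_\nu$ is a closed submanifold of $\Omega$, for example $\Omega$ itself, an initial hypersurface or a point. The $H_\nu$ are smooth, and all their derivatives grow at most polynomially in the jet variables, locally uniformly in $x$. Complex systems are split into real and imaginary parts.

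We write the left sides as $P(a,u)\in F=\prod_\nu C^\infty(\Sigma_\nu)$. Let $\cG^s_F$ be the space of moderate nets in $F$ modulo negligible ones.

Let $a\in\cG^\ell_\Gamma(\Omega)$, for example $a=\iota T$ with $T$ a distribution. The \emph{special problem} belonging to $\theta\in S_\Gamma$ is $P(\pi_\theta a,u)=0$ in $\cG^s_F$. An element $u\in\cG^\ell_\Gamma(\Omega)$ is a \emph{solution} if $\pi_\theta u$ solves this problem for all $\theta\in S_\Gamma$. In view of \eqref{inj} this is the usual meaning of the equations in the full algebra, with the componentwise derivative $\widetilde{\mathrm D}$ of \cite{GN}. We consider three hypotheses.
\begin{itemize}
\item[(U)] Every special problem has at most one solution in $\cG^s(\Omega)$.
\item[(P)] For $\theta\in S_\Gamma$, $w\in S^0$ and all large $M$, the problem with data $a(\theta+\tau\e^Mw)$ and parameter $\tau$ has a solution in $\cG^s(\Omega\times(-1,1))$.
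\item[(W)] Every special problem has a solution. If $u$ and $u'$ are solutions belonging to any $\theta,\theta'\in S_\Gamma$, then the linear operator
\[ \int_0^1\pd_uP\bigl(\pi_\theta a,u+\sigma(u'-u)\bigr)\,\ud\sigma\colon\cG^s(\Omega)\to\cG^s_F \]
is bijective.
\end{itemize}
The operator in (W) is the one that appears in the standard uniqueness proofs. Taking $\theta'=\theta$ shows that (W) implies (U). For a linear problem, (W) says that each special problem is uniquely solvable for all right-hand sides.

\begin{theorem}\label{transfer}
Consider a differential problem with data $a\in\cG^\ell_\Gamma(\Omega)$.
\begin{enumerate}[label=(\alph*)]
\item Assume {\rm(U)}. Then there is at most one solution in $\cG^\ell_\Gamma(\Omega)$, and there is one if and only if {\rm(P)} holds.
\item Assume {\rm(W)}. Then there is exactly one solution in $\cG^\ell_\Gamma(\Omega)$.
\item If $a\in\cG^f_\Gamma(\Omega)$, the solutions in {\rm(a)} and {\rm(b)} belong to $\cG^f_\Gamma(\Omega)$.
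\end{enumerate}
\end{theorem}

\begin{proof}
Uniqueness follows from \eqref{inj}. Let $(p_m)$ be an increasing fundamental sequence of seminorms on $F$, and put
\[ \cC_m=\{(\e,\theta,u):p_m(P(a_\e(\theta),u))\le\e^m\}. \]
Under (U) and (P), or under (W), this problem is determined on $S_\Gamma$. By Theorem~\ref{descent}, existence follows once \eqref{D} is verified.

(a) If $u$ is a solution in the full algebra, then $u(\theta+\tau\e^Mw)$ solves the problem in (P). Conversely, let $v(x,\tau)$ solve that problem. For small $h$ and $0\le c\le k$, the net $v_\e(\cdot,c\e^{-M}h_\e)$ represents $r(\theta+chw)$. So \eqref{D} follows from \eqref{diff}, applied in the variable $\tau$.

(b) Fix $\theta$ and $w$. Write $a(h)=a(\theta+hw)$, $u(h)=r(\theta+hw)$ and $u_0=u(0)$. All derivatives of $\tau\mapsto a_\e(\theta_\e+\tau w_\e)$ are moderate, uniformly for $\abso\tau\le\e^M$ with $M$ large.

By (W), the operator $L=\pd_uP(a(0),u_0)$ is bijective. We choose $u_1,u_2,\dots\in\cG^s(\Omega)$ recursively so that, with $T_k(\tau)=\sum_{i<k}u_i\tau^i$, the Taylor coefficients of $P(a(\tau),T_k(\tau))$ of order less than $k$ vanish in $\cG^s_F$. This is possible because adding $u_k\tau^k$ changes the $k$-th coefficient by $Lu_k$ and leaves the lower ones unchanged. By Taylor's formula,
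\begin{equation}\label{formal}
P(a(h),T_k(h))\in h^k\cG^s_F\qquad\text{for small }h.
\end{equation}

We show by induction that $u(h)-T_k(h)\in h^k\cG^s(\Omega)$. Let $L_h$ be the operator in (W) for $u=u_0$ and $u'=u(h)$. Then
\[ L_h(u(h)-u_0)=P(a(0),u(h))-P(a(h),u(h))\in h\,\cG^s_F . \]
The inverse of $L_h$ commutes with multiplication by $h$, which settles the case $k=1$.

Assume the claim for some $k\ge1$. Then $y=u(h)-T_{k+1}(h)$ is divisible by $h^k$. The differences $a(h)-a(0)$, $u(h)-u_0$ and $T_{k+1}(h)-u_0$ are divisible by $h$. Hence
\[ P(a(h),u(h))-P(a(h),T_{k+1}(h))-Ly\in h^{k+1}\cG^s_F . \]
The first term is $0$, and the second is divisible by $h^{k+1}$ by \eqref{formal}. So $Ly$, and therefore $y$, is divisible by $h^{k+1}$. This completes the induction. Since $k$-th differences annihilate the polynomial $T_k$, condition \eqref{D} follows.

(c) Let the representative of $a$ be independent of $\e$, and let $R$ represent the solution. Call $\mu\colon I\to I$ a \emph{change of scale} if $\e^N\le\mu(\e)\le\e^{1/N}$ eventually, for some $N$. We claim that for $\theta\in S_\Gamma$ and $w_i\in S^0$ the nets
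\[ \ud^kR_{\mu(\e)}(\theta_\e)(w_{1,\e},\dots,w_{k,\e}) \]
are moderate, and that $R_{\mu(\e)}(\theta_\e)$ represents $r(\theta)$.

Every sequence $\e_\nu\to0$ has a subsequence on which $\mu$ is injective. Along this subsequence put $\theta'_{\mu(\e_\nu)}=\theta_{\e_\nu}$, and let $\theta'=\theta$ elsewhere. Then $\theta'\in S_\Gamma$, since the defining conditions are insensitive to a change of scale. Define $w_i'\in S^0$ in the same way. Testing $R$ on $\theta'$ and $w_i'$ shows that, along the subsequence, the nets above are moderate and $P(a(\theta_\e),R_{\mu(\e)}(\theta_\e))$ is negligible. As the sequence was arbitrary, this holds for the whole nets. The claim now follows from (U).

Next we recover the scale from the kernel. Put $g(\theta)=1+\norm\theta_1^2$. Let $\theta\in S$ and $f_\eta=\tilde\chi_1e_{1,-\eta}$. The first argument in the proof of \eqref{low}, applied to $\Phi_\theta-\id$, gives $t$ such that eventually $\abso{\Phi_{\theta_\e}f_\eta-f_\eta}\le\e$ on $\supp\chi_1$ for all $\abso\eta\le\e^{-1/t}$. For these $\eta$,
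\[ (A\theta_\e)_{(1,-\eta,\eta)}=d_1^{-2n}\int\chi_1+O(\e). \]
Hence $\norm{\theta_\e}_1\ge c\,\e^{-1/t}$ eventually, with $c>0$. As $\theta$ is also moderate, $1/g(\theta_\e)$ is a change of scale.

Choose $\zeta\in\cD((-1,1))$ with $\sum_{j\in\bZ}\zeta(\cdot-j)=1$, and put
\[ R'(\theta)=\sum_{j\ge0}\zeta(\log g(\theta)-j)\,R_{e^{-j}}(\theta). \]
This map is smooth and independent of $\e$. At $\theta_\e$ only the indices $j=\lfloor\log g(\theta_\e)\rfloor$ and $j+1$ contribute. Both $e^{-j}$ and $e^{-j-1}$ are changes of scale, and the weights have moderate differentials. By the claim, $R'$ is moderate and $\pi_\theta R'=r(\theta)$.
\end{proof}

\section{The classical algebra}\label{sec_classical}

Now let $\Omega=\bR^n$. The algebra $\cG^d$ of \cite{GN} consists of the classes in $\cG^f$ with a representative for which $R(\theta)(x)$ depends only on $\theta(x)$ and $x$. Such a representative can be written as
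\[ R(\theta)(x)=R^C(\theta^{[x]},x),\qquad\theta^{[x]}=\theta(x)(\cdot+x), \]
with $R^C$ smooth on $\cD(\bR^n)\times\bR^n$. This is the C-formalism of \cite{found}. The derivatives of $\cG^d$ are the geometric derivatives $\widehat{\mathrm D}$ of \cite{GN}, which commute with $\iota$. Along the coordinate fields they act on $R^C$ as the partial derivatives in $x$. Moreover $(\iota T)^C(\varphi,\cdot)=T_\varphi$, where $T_\varphi(x)=\langle T,\varphi(\cdot-x)\rangle$.

We write $\cG^d_b$ for the variant in which the base point $\theta$ runs only through the test objects with $\norm{\theta_\e(x)}_{L^1}=O(1)$ locally uniformly in $x$. This class of test objects is also diffeomorphism invariant.

The classical algebra of \cite{found} uses graded test objects. By \cite{Jel04} it is identical with the algebra $\cG^2$, whose definition we recall from \cite{found,Grosser}. Representatives are smooth functions $R^C$ on $\cA_0\times\bR^n$, where $\cA_0=\{\varphi\in\cD(\bR^n):\int\varphi=1\}$. A \emph{graded test object of order $q$} is a smooth map $\phi\colon I\times\bR^n\to\cA_0$ such that, for every $\alpha$ and locally uniformly in $x$, the net $\pd_x^\alpha\phi(\e,x)$ is bounded in $\cD(\bR^n)$ and its moments of orders $1,\dots,q$ are $O(\e^q)$. With $S_\e\varphi=\e^{-n}\varphi(\cdot/\e)$, consider
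\begin{equation}\label{graded}
\sup_{x\in K}\bigl|\pd_x^\alpha\bigl(R^C(S_\e\phi(\e,x),x)\bigr)\bigr| .
\end{equation}
The representative is moderate if for all compact $K$ and all $\alpha$ there is $N$ such that \eqref{graded} is $O(\e^{-N})$ for all $\phi$ of order $N$. It is negligible if for all $K$, $\alpha$ and $m$ it is $O(\e^m)$ for all $\phi$ of sufficiently high order. For a moderate representative it suffices to test negligibility with $\alpha=0$ \cite[Theorem 17.9]{found}.

In each of these algebras an equation \emph{holds on $\Sigma$} if its left side satisfies the negligibility estimate without derivatives on the compact subsets of $\Sigma$. For $\Sigma=\bR^n$ this means that the left side is zero.

A \emph{mollifier net} is a moderate net $\varphi$ in $\cD(\bR^n)$ whose supports shrink to $\{0\}$ and for which $\varphi-\delta$ is negligible in $\cE'(\bR^n)$. Replacing $\delta$ by $0$ defines \emph{$0$-mollifier nets}. Conditions (U), (P) and (W) make sense for the data $T_\varphi$, with these nets in place of test objects and $0$-test objects.

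\begin{theorem}\label{classical}
Consider a differential problem on $\bR^n$ with distributional data $T$. Suppose that the special problems with data $T_\varphi$, where $\varphi$ runs through the mollifier nets, satisfy {\rm(W)}, or {\rm(U)} and {\rm(P)}. Then the problem with data $\iota T$ has exactly one solution in $\cG^d(\bR^n)$, and exactly one in the classical algebra $\cG^2(\bR^n)$.

If the hypothesis is assumed only for $L^1$-bounded mollifier nets, there is exactly one solution in $\cG^d_b(\bR^n)$.
\end{theorem}

\begin{proof}
Put $\varphi^*(x,y)=\varphi(y-x)$. If $\varphi$ is a ($0$-)mollifier net then $\varphi^*$ is a ($0$-)test object, because $\Phi_{\varphi^*}$ and its transpose are convolution operators. Conversely, let $\theta\in S$ and $w\in S^0$, and let $x_\e$ stay in a compact set. At $x=x_\e$ the net $\theta^{[x]}$ is a mollifier net, while $\pd_x^\alpha\theta^{[x]}$ for $\alpha\neq0$ and all $\pd_x^\alpha w^{[x]}$ are $0$-mollifier nets. This follows from (iii), (iii$'$) and the formula $\langle\theta^{[x]},f\rangle=\Phi_\theta(f(\cdot-x))(x)$.

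We apply Theorem~\ref{transfer} to the data $a(\theta)=T_{\theta(0)}$. We take $\Gamma=0$, or in the $L^1$-bounded case
\[ \Gamma(\theta)=\int\omega(y)\bigl(1+\abso{\theta(0,y)}^2\bigr)^{1/2}\,\ud y . \]
Let $R$ be a representative of the solution which is independent of $\e$, and put $u^C(\varphi,x)=R(\varphi^*)(x)$. For each mollifier net $\varphi$ under consideration, $u^C(\varphi,\cdot)$ solves the special problem. Its differentials at $\varphi$ in the direction of $0$-mollifier nets are moderate.

\emph{The algebras $\cG^d$ and $\cG^d_b$.} Apply the chain rule to $u^C(\theta^{[x]},x)$ and choose a worst point $x_\e$ in a given compact set. By the first paragraph, $u^C$ is moderate and satisfies the equations. Any other solution restricts, along $\varphi^*$, to a solution of the special problem with data $T_\varphi$. By (U) it agrees with $u^C$ along every mollifier net under consideration. Taking $\varphi_\e=\theta_\e^{[x_\e]}$ shows that the difference is negligible.

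\emph{The algebra $\cG^2$.} Suppose that for each $q$ we are given a graded test object $\phi^q$ of order $q$ and a point $x_q$ in a fixed compact set. Let $\e_q\searrow0$, with each $\e_q$ below a threshold depending only on $\phi^q$ and the compact set. Then
\[ \varphi_q=S_{\e_q}\phi^q(\e_q,x_q) \]
is the value at $\e_q$ of a mollifier net, which we complete by a fixed mollifier net at all other $\e$. Indeed, we can arrange that $\varphi_q$ is supported in $\abso y\le1/q$, and that $\norm{\varphi_q}_{C^s}\le\e_q^{-n-s-1}$ for $s\le q$. By Taylor's formula we can also arrange that
\[ \abso{\langle\varphi_q-\delta,f\rangle}\le\e_q^m\norm{f}_{C^{m+1}(\abso y\le1)}\qquad(m<q). \]
In the same way, finitely many given derivatives $S_{\e_q}\pd_x^\alpha\phi^q(\e_q,x_q)$ with $\alpha\neq0$ give $0$-mollifier nets.

If $u^C$ were not moderate in $\cG^2$, then for some $K$ and $\alpha$ we could choose $\phi^q$, $x_q\in K$ and $\e_q$ as above with the expression in \eqref{graded} exceeding $\e_q^{-q}$ at $x_q$. By the chain rule, this contradicts the moderateness of the differentials of $u^C$ along mollifier nets. The same argument, with $\e_q^m$ in place of $\e_q^{-q}$, shows that the equations hold.

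Finally let $v^C$ be a solution for which $v^C-u^C$ is not negligible. Then there are $K$ and $m$ such that for every $q$, some graded test object $\phi$ of order $q$ satisfies
\[ \abso{(v^C-u^C)(S_\e\phi(\e,x),x)}>\e^m \]
at a sequence of points $(\e,x)$ with $\e\searrow0$ and $x\in K$. Let $x(\e)$ be a bounded smooth curve through these points. Then $\phi^q(\e)=\phi(\e,x(\e))$ is a graded test object of order $q$ which does not depend on $x$.

Enumerate countably many estimates expressing that $v^C$ is moderate and satisfies the equations. Choose $\e_q$ in the above sequence so small that each of the first $q$ estimates which applies to order $q$ holds for $\phi^q$ at $\e_q$, with its constant replaced by $1/\e_q$. Let $\varphi$ be the resulting mollifier net. The net equal to $v^C(\varphi_q,\cdot)$ at $\e_q$, and to $u^C(\varphi_\e,\cdot)$ elsewhere, solves the special problem for $\varphi$. It differs non-negligibly from $u^C(\varphi,\cdot)$, contrary to (U).
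\end{proof}

\section{Examples}\label{sec_ex}

In the first two examples the hypotheses are verified by the familiar estimates in $\cG^s$. No differential with respect to a kernel appears.

\begin{example}[Semilinear hyperbolic systems]
Let $\Lambda$ be a constant real diagonal matrix. Let $F$ be smooth, with bounded first derivatives and polynomially bounded higher ones. The Cauchy problem
\[ \pd_tu+\Lambda\pd_xu=F(u)+a_1,\qquad u|_{t=0}=a_2|_{t=0} \]
is solvable in $\cG^s(\bR^2)$ for all data, by Gronwall's inequality along characteristics (see \cite{MO}). The operator in (W) is the Cauchy problem for $\pd_t+\Lambda\pd_x-M$, where $M$ is a bounded moderate matrix. It is bijective by the same estimate. Hence for arbitrary distributional data there is exactly one solution in each of $\cG^f(\bR^2)$, $\cG^d(\bR^2)$ and $\cG^2(\bR^2)$.
\end{example}

\begin{example}[Impulsive gravitational waves]
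Let $f\in C^\infty(\bR^2,\bR)$ have polynomially bounded derivatives, and put $D=\re\iota\delta$. The geodesic equations of an impulsive pp-wave are
\[ \ddot x=\tfrac12\nabla f(x)D,\qquad\ddot v=f(x)\dot D+2\nabla f(x)\cdot\dot x\,D, \]
with real Cauchy data at $-1$. For an $L^1$-bounded mollifier net, $D$ is a strict delta net. The estimates of \cite[Lemma 1 and Theorem 1]{KS} show that the special problem is solvable and that $x$ is locally bounded for every solution. The operator in (W) is triangular. Its diagonal entries are $y\mapsto\ddot y-MDy$, with $M$ locally bounded, and $z\mapsto\ddot z$, each with Cauchy data. It is bijective by Gronwall's inequality. So there is exactly one solution in $\cG^d_b(\bR)$.
\end{example}

For the counterexamples put
\[ o_\e(x)=\omega\bigl((1+\abso{\log\e})x\bigr)\cos(x_1/\e),\qquad w^z_\e(x,y)=o_\e(x-z)\,o_\e(y-z). \]
Integration by parts shows that $w^z\in S^0$.

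\begin{example}[Unique solvability is not enough]
On $\bR$ consider the problem $u'=0$, $u(0)^3=\re(\iota\delta)(0)$ for real $u$. Each special problem has the unique solution $r(\theta)=(\re\theta_\e(0,0))^{1/3}$. For $\Theta\in S$ put $\theta=\Theta-\Theta(0,0)\,w^0$. Then $r(\theta+hw^0)-r(\theta)=h^{1/3}$. This is not divisible by $h$ if $h=\sum_{\nu\ge\nu_0}1_{Y_\nu}\e^\nu$, with disjoint sets $Y_\nu$ accumulating at $0$. So \eqref{D} fails, and there is no solution in $\cG^\ell(\bR)$.
\end{example}

Solvability with parameters is not enough either. The reason is that, on a compact set, an element of the full algebra reacts only to a compact part of the kernel (Corollary~\ref{stable}).

\begin{proposition}
Let $T=\sum_{j\in\bN}\delta_j\in\cD'(\bC)$. The equation $\bar\pd u=(\iota T)^2$ satisfies {\rm(P)}, but it has no solution in $\cG^\ell(\bC)$.
\end{proposition}

\begin{proof}
The right side in (P) is a polynomial in $\tau$. Each coefficient is a moderate net $g$ which, over every compact set, is eventually supported within distance $1/4$ of $\bN$. Let $g_j$ be the product of $g$ with a cut-off equal to $1$ for $\abso{z-j}\le1/4$ and supported in $\abso{z-j}\le1/3$. Subtract from $(\pi z)^{-1}*g_j$ its Taylor polynomial at $0$ of degree $\lceil C_j\abso{\log\e}\rceil$. The result $u_j$ is moderate and satisfies $\bar\pd u_j=g_j$. For suitable $C_j$ and $\e_j\searrow0$ we have $\abso{u_{j,\e}}\le2^{-j}$ on $\abso z\le j/2$ when $\e<\e_j$. The sum of the $u_{j,\e}$ over the $j$ with $\e<\e_j$ is a moderate solution of $\bar\pd u=g$. This proves (P).

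Suppose $u\in\cG^\ell(\bC)$ is a solution, and fix $\Theta\in S$. The family $\pi_\theta u$ satisfies \eqref{D}. For given $N$ we have $\norm{w^j}_N=0$ when $j$ is large. By Lemma~\ref{control} and Corollary~\ref{stable}, for large $j$ the element
\[ v=\pi_{\Theta+w^j}u+\pi_{\Theta-w^j}u-2\pi_\Theta u\in\cG^s(\bC) \]
vanishes on $\abso z<1/2$. It satisfies $\bar\pd v=2\,o(\cdot-j)^2$, so it is holomorphic on $\bC\setminus\{j\}$.

On relatively compact discs in $\bC\setminus\{j\}$, subtracting a negligible Cauchy transform gives $v$ a representative by holomorphic functions. Hadamard's three circles theorem then propagates negligibility from disc to disc; this is the identity theorem of \cite{CG}. Hence $v=0$ on $\bC\setminus\{j\}$. By Stokes' theorem, $\int o_\e^2$ is negligible. But $\int o_\e^2\ge c\abso{\log\e}^{-2}$ eventually, with $c>0$.
\end{proof}

\section{Conclusion}

The relation between the two kinds of Colombeau algebras can now be summarized as follows.
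\begin{enumerate}[label=(\roman*)]
\item The full algebra $\cG^\ell$ consists exactly of the families in $\cG^s$ which solve a determined problem and satisfy \eqref{D}. Smooth dependence on the kernel can be recognized inside the special algebra.
\item Differential problems which are well posed in $\cG^s$ for every regularization, in the sense of (W) or of (U) and (P), have a unique solution in $\cG^\ell$. For distributional data it lies in $\cG^f$, and on $\bR^n$ there is also a unique solution in $\cG^d$ and in the classical algebra $\cG^2$.
\item Neither (U) nor (P) can be omitted.
\end{enumerate}
We have worked on open subsets of $\bR^n$ only. The passage to the sheaves $\cG^d$ and $\cG^2$ uses translations, and for $\cG^2$ the hypothesis is needed for all mollifier nets. Whether there is a corresponding passage to these sheaves on manifolds is left open.

\begin{thebibliography}{99}
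\bibitem{Boman} J.~Boman, Differentiability of a function and of its compositions with functions of one variable, \emph{Math. Scand.} 20 (1967), 249--268.
\bibitem{ColNew} J.~F.~Colombeau, \emph{New Generalized Functions and Multiplication of Distributions}, North-Holland, 1984.
\bibitem{ColElem} J.~F.~Colombeau, \emph{Elementary Introduction to New Generalized Functions}, North-Holland, 1985.
\bibitem{CG} J.~F.~Colombeau and J.~E.~Gal\'e, The analytic continuation for generalized holomorphic functions, \emph{Acta Math. Hungar.} 52 (1988), 57--60.
\bibitem{GioNig} P.~Giordano and E.~A.~Nigsch, Unifying order structures for Colombeau algebras, arXiv:1408.1242.
\bibitem{Grosser} M.~Grosser, Diffeomorphism invariant Colombeau algebras. Part II: Classification, arXiv:math/0104270.
\bibitem{found} M.~Grosser, E.~Farkas, M.~Kunzinger and R.~Steinbauer, On the foundations of nonlinear generalized functions I, II, \emph{Mem. Amer. Math. Soc.} 153 (2001), no.~729.
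\bibitem{GKOS} M.~Grosser, M.~Kunzinger, M.~Oberguggenberger and R.~Steinbauer, \emph{Geometric Theory of Generalized Functions with Applications to General Relativity}, Kluwer, 2001.
\bibitem{GN} M.~Grosser and E.~A.~Nigsch, Full and special Colombeau algebras, arXiv:1611.06061. Numbers refer to the version of November 2016.
\bibitem{Jel99} J.~Jel\'inek, An intrinsic definition of the Colombeau generalized functions, \emph{Comment. Math. Univ. Carolin.} 40 (1999), 71--95.
\bibitem{Jel04} J.~Jel\'inek, Equality of two diffeomorphism invariant Colombeau algebras, \emph{Comment. Math. Univ. Carolin.} 45 (2004), 633--662.
\bibitem{KM} A.~Kriegl and P.~W.~Michor, \emph{The Convenient Setting of Global Analysis}, Amer. Math. Soc., 1997.
\bibitem{KS} M.~Kunzinger and R.~Steinbauer, A rigorous solution concept for geodesic and geodesic deviation equations in impulsive gravitational waves, arXiv:gr-qc/9806009.
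\bibitem{LG} L.~Luperi Baglini and P.~Giordano, The category of Colombeau algebras, arXiv:1507.02413.
\bibitem{Nigsch} E.~A.~Nigsch, The functional analytic foundation of Colombeau algebras, \emph{J. Math. Anal. Appl.} 421 (2015), 415--435.
\bibitem{NigschAs} E.~A.~Nigsch, Colombeau algebras without asymptotics, arXiv:1704.08167.
\bibitem{NV} E.~A.~Nigsch and J.~A.~Vickers, Nonlinear generalised functions on manifolds, arXiv:1910.03411.
\bibitem{MO} M.~Oberguggenberger, \emph{Multiplication of Distributions and Applications to Partial Differential Equations}, Longman, 1992.
\bibitem{Schwartz} L.~Schwartz, Sur l'impossibilit\'e de la multiplication des distributions, \emph{C. R. Acad. Sci. Paris} 239 (1954), 847--848.
\end{thebibliography}

\end{document}
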